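\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Sums of two torus knots and alternating knots]{Sums of two torus knots and alternating knots: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto and Alfieri proved that, trivial cases aside, a sum of two torus knots can be concordant to an alternating knot only if it is $T_{6n+2,3}\#-T_{6n+1,3}$ or its mirror. We give a short proof, by comparing the first terms of two semigroups and splitting two plumbing lattices.
\end{abstract}

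\maketitle

\section{Introduction}
Friedl, Livingston and Zentner \cite{FLZ} showed that the smooth concordance group has infinite rank modulo alternating knots, and they raised the following problem.

\begin{question}
When is a connected sum of torus knots concordant to an alternating knot?
\end{question}

We write $T_{p,q}$, with $p>q\geq 1$ coprime, for a positive torus knot, and $-K$ for the reversed mirror of $K$. Any sum of knots $\pm T_{2n+1,2}$ is alternating, and Aceto and Alfieri \cite{AA} conjectured that there are no other examples. Particular sums were ruled out in \cite{FLZ} with the upsilon invariant, by Zemke \cite{Zemke} with involutive knot Floer homology, and by Allen \cite{Allen} with the secondary upsilon invariant. For two summands, the main result of \cite{AA} leaves only one family open.

\begin{thm}[Aceto \& Alfieri]\label{main}
Let $K$ be a connected sum of two torus knots, each of either handedness. Suppose that $K$ is neither alternating nor of the form $T\#-T$. If $K$ is concordant to an alternating knot, then $K$ or $-K$ equals $T_{6n+2,3}\#-T_{6n+1,3}$ for some $n\geq 1$.
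\end{thm}

We have spelled out the slice case and the mirror ambiguity, which are implicit in the statement in \cite{AA}. The original proof has three stages. Recursions for the upsilon invariant and the signature reduce the problem to three families. One family is excluded by the secondary upsilon invariant. Another is excluded by correction terms, which are found by enumerating paths of characteristic vectors.

The purpose of this note is to give a simpler proof. In Section \ref{ideals} we replace the first two stages by one argument, which uses neither upsilon invariant and no signatures.

\begin{prop}\label{thin}
Let $K$ be as in the first two sentences of Theorem \ref{main}. If $K$ is concordant to a Floer thin knot, then $K$ or $-K$ equals $T_{3m+2,3}\#-T_{3m+1,3}$ for some $m\geq 1$.
\end{prop}

The idea is that a concordance from $T\#-T'$ to $J$ can be read in two ways: $T$ is concordant to $T'\#J$, and $T'$ is concordant to $T\#-J$. The first reading forces $T=T_{mq+2,q}$ and $T'=T_{mq+1,q}$, and the second forces $q=3$.

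The invariant we use is the monomial ideal of Alishahi and Eftekhary \cite{AE}, which records the same information as the invariants $V_i$. The two properties of it that we need are versions of formulas of Borodzik and Livingston \cite{BL} for sums of L-space knots, and of Bodn\'ar, Celoria and Golla \cite{BCG} for differences (see also Krcatovich \cite{Krc}). We prove both directly. The later homomorphisms $\varphi_j$ of \cite{DHST}, studied for torus knots by Wang \cite{Wang}, also extract obstructions from the semigroup, but we do not need them.

In Section \ref{lattices} we exclude the odd values $m=2c-1$.

\begin{prop}\label{odd}
For $c\geq 1$, no alternating knot is concordant to $T_{6c-1,3}\#-T_{6c-2,3}$.
\end{prop}

Here we keep the strategy of \cite{AA}, which is to apply a theorem of Owens and Strle to the double branched cover. The enumeration of paths is replaced by a change of basis, which reduces every $c$ to the case $c=1$.

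Alternating knots are Floer thin \cite{OSalt}, so Propositions \ref{thin} and \ref{odd} together prove Theorem \ref{main}. Like \cite{AA}, we do not decide the case of even $m$.

\section{Obstructions from a monomial ideal}\label{ideals}

\subsection{Preliminaries on the knot Floer complex}
Let $R=\Z_2[U,V]$, with $U$ and $V$ in bidegrees $(-2,0)$ and $(0,-2)$. Let $\m=(U,V)\subset R$ and $L=\Z_2[U^{\pm1},V^{\pm1}]$. We regard the knot Floer complex as a finitely generated free bigraded complex $C(K)$ over $R$: an arrow of $CFK^\infty(K)$ with horizontal length $a$ and vertical length $b$ gets the coefficient $U^aV^b$. Call such a complex $A$ \emph{negligible} if $A\otimes_R L$ is acyclic. Nonzero homogeneous elements of $L$ are units, so this property is preserved by taking duals and by tensoring with any complex.

To a positive torus knot $T=T_{p,q}$ we attach its genus $g=(p-1)(q-1)/2$ and the semigroup $S=\{s_0<s_1<\cdots\}$ generated by $p$ and $q$. Thus $s_0=0$, $s_1=q$, and $S$ omits exactly $g$ positive integers, called gaps. For a second knot $T'$ we use primed letters. Set
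\[ I_T=\big(\,U^nV^{g+n-s_n} : n\geq 0\,\big)\subset R . \]
The exponent $g+n-s_n$ counts the gaps above $s_n$, so it is non-negative and non-increasing in $n$. Hence
\begin{equation}\label{member}
U^nV^b\in I_T \iff n\geq 0 \ \text{ and } \ s_n\geq g+n-b .
\end{equation}
For example, $I_{T_{2k+1,2}}=\m^k$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $H_*(C(K)\otimes_R L)\cong L$ as bigraded $L$-modules. Moreover, $C(K\#K')\simeq C(K)\otimes_R C(K')$ and $C(-K)\simeq \Hom_R(C(K),R)$ \cite{OSknots}.
\item[(F2)] If $K$ and $K'$ are concordant, then $C(K)\oplus A\simeq C(K')\oplus A'$ with $A$ and $A'$ negligible \cite[Theorem 1]{Hom}.
\item[(F3)] For a positive torus knot, $C(T)$ is a staircase \cite{OSlens,BL}. Explicitly, let $U^{a_i}V^{b_i}$, with $a_0<a_1<\cdots$, be the minimal generators of $I_T$. The staircase has cycles $x_i$ in the bidegrees of these monomials, and further generators $y_i$, for $i\geq1$, with
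\[ \partial y_i=U^{a_i-a_{i-1}}x_{i-1}+V^{b_{i-1}-b_i}x_i . \]
With the augmentation $\epsilon(x_i)=U^{a_i}V^{b_i}$, $\epsilon(y_i)=0$, this is the usual free resolution of $I_T$ \cite[Section 3.1]{MS}.
\item[(F4)] The invariant $\tau$ is a concordance homomorphism, and $\tau(T)=g$ \cite{OStau}. If $J$ is thin and $\tau(J)=k\geq 0$, then $C(J)\simeq C(T_{2k+1,2})\oplus A$ with $A$ negligible \cite[Theorem 4 and Lemma 7]{Pet}.
\end{enumerate}

The isomorphism in (F1) is unique, since $L$ has one nonzero element in each bidegree in which it is supported. Define $I(K)\subset L$ to be the image of
\[ H_*(C(K))\longrightarrow H_*(C(K)\otimes_R L)=L . \]
Negligible summands contribute nothing to this image. So $I(K)$ is a concordance invariant by (F2), and for $J$ as in (F4) and any knot $K$ we have
\begin{equation}\label{replace}
I(K\#\pm J)=I(K\#\pm T_{2k+1,2}) .
\end{equation}

\begin{lem}\label{algebra}
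Let $T$ and $T'$ be positive torus knots, possibly trivial.
\begin{enumerate}
\item[(a)] $I(T\#T')=I_T\,I_{T'}$. In particular, $I(T)=I_T$.
\item[(b)] If $z\in L$ is a monomial with $z\,I_{T'}\subset I_T$, then $z\in I(T\#-T')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\epsilon\colon C\to R$ and $\epsilon'\colon C'\to R$ be the two augmented staircases. Both maps become homotopy equivalences over $L$.

(a) The same is then true of $\epsilon\otimes\epsilon'\colon C\otimes_R C'\to R$, so this map induces the isomorphism of (F1). Its image is $I_TI_{T'}$, which is generated by the images of the cycles $x_i\otimes x_j'$.

(b) Multiplication by $z$ is a module map $I_{T'}\to I_T$, so it lifts to a homogeneous chain map $f\colon C'\to C$ between the free resolutions. Thus $f$ is a cycle in $\Hom_R(C',C)\simeq C(T\#-T')$, in the bidegree of $z$. Over $L$ it induces multiplication by $z$ on homology, so it is not null-homotopic. Its class in $L$ is therefore $z$.
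\end{proof}

\subsection{Sums of two torus knots concordant to thin knots}
We first translate the two readings of a concordance into statements about semigroups.

\begin{lem}\label{maxmin}
Let $T$ and $T'$ be positive torus knots with $k=g-g'\geq 0$. If $T\#-T'$ is concordant to a thin knot, then for all $n\geq 0$
\begin{align}
s_n&=\max_{0\leq j\leq \min(n,k)}\,(s'_{n-j}+2j), \label{max}\\
s'_n&\geq\min_{0\leq j\leq k}\,(s_{n+j}-2j). \label{min}
\end{align}
\end{lem}

\begin{proof}
Call the thin knot $J$, so that $\tau(J)=k$. Since $T$ is concordant to $T'\#J$, Equation \eqref{replace} and Lemma \ref{algebra}(a) give $I_T=\m^kI_{T'}$. A monomial $U^nV^b$ lies in $\m^kI_{T'}$ exactly when $U^{n-j}V^{b-k+j}\in I_{T'}$ for some $0\leq j\leq k$. By \eqref{member}, this means that $j\leq n$ and $s'_{n-j}+2j\geq g+n-b$. Comparing with \eqref{member} for $I_T$ gives \eqref{max}.

Let $\mu$ be the right-hand side of \eqref{min}, and let $z=U^nV^{g'+n-\mu}$. For $0\leq j\leq k$ we have $s_{n+j}\geq\mu+2j$, so $z\,U^jV^{k-j}\in I_T$ by \eqref{member}. Hence $z\,\m^k\subset I_T$. Since $T\#-J$ is concordant to $T'$, Lemma \ref{algebra}(b) and Equation \eqref{replace} give
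\[ z\in I(T\#-T_{2k+1,2})=I(T\#-J)=I_{T'} . \]
By \eqref{member} this says that $s'_n\geq\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thin}]
Suppose first that $\pm K=T\#T'$ with $T$ and $T'$ positive, possibly trivial. By Lemma \ref{algebra}(a) and Equation \eqref{replace}, $I_TI_{T'}=\m^{g+g'}$. The left-hand side contains $UV^{g+1-q}\cdot V^{g'}$, which has total degree $g+g'+2-q$. So $q\leq2$, and likewise $q'\leq 2$. Then $K$ is alternating, contrary to assumption.

We may therefore assume that $\pm K=T\#-T'$ with $q,q'\geq 2$ and $k=g-g'\geq0$. If $k=0$, then \eqref{max} gives $S=S'$ and so $T=T'$, which is excluded. Thus $k\geq1$.

Let $m$ be the least index with $s'_{m+1}=s'_m+1$. We have $m\geq 1$ because $q'\geq 2$. Consecutive terms of $s'_0,\dots,s'_m$ differ by at least $2$, so \eqref{max} gives
\[ s_n=s'_n \quad\text{for } n\leq m, \qquad s_{m+1}=s'_m+2 . \]
In particular $q=s_1=s'_1=q'$, and $q\geq3$ because $K$ is not alternating.

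If $p'\leq s'_m$, then both generators of $S'$ lie in $S$. This is impossible, since $s'_m+1$ lies in $S'$ but not in $S$. So $S$ and $S'$ both begin with $0,q,\dots,mq$, and their next elements are $mq+2$ and $mq+1$ respectively. The least element of $S$ not divisible by $q$ is $p$, and similarly for $S'$. Hence
\[ p=mq+2,\qquad p'=mq+1,\qquad q=2k+1, \]
where the last equality follows from $k=g-g'$.

The element of $S$ that follows $s_{m+1}=p$ is $(m+1)q=mq+2k+1$. So for $1\leq j\leq k$ we have
\[ s_{m+1+j}-2j\ \geq\ (mq+2k+1)+(j-1)-2j\ \geq\ mq+k . \]
Now \eqref{min} with $n=m+1$ yields $mq+1\geq\min(mq+2,\,mq+k)$. Therefore $k=1$ and $q=3$.
\end{proof}

\section{Obstructions from definite fillings}\label{lattices}

\subsection{Preliminaries and the case $c=1$}
For a rational homology sphere $Y$, let $d_{\max}(Y)$ be the largest of its correction terms $d(Y,\s)$. Correction terms add under connected sum and change sign with the orientation \cite{OSabs}. We need two further results.

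\begin{thm}[Owens \& Strle {\cite[Theorem 2]{OwSt}}]\label{owst}
If $\delta=|H_1(Y;\Z)|$ is odd and square-free, and $Y$ bounds a smooth negative-definite four-manifold, then $4d_{\max}(Y)\geq 1-1/\delta$.
\end{thm}

\begin{thm}[Ozsv\'ath \& Szab\'o {\cite[Corollary 1.5]{OSplumb}}]\label{plumb}
Let $Y$ be the boundary of a negative-definite plumbing of spheres along a tree. Suppose that at most one vertex has weight greater than minus its valence. Let $\Lambda$ be the intersection lattice with its sign reversed. Then
\[ 4d_{\max}(Y)=\operatorname{rk}\Lambda-\min_\xi\, \xi\cdot\xi , \]
where $\xi$ ranges over the characteristic covectors of $\Lambda$.
\end{thm}

The double branched cover of $T_{p,3}$ is the Brieskorn manifold $\Sigma(2,3,p)$. The manifolds $\Sigma(2,3,5)$ and $\Sigma(2,3,4)$ bound the $E_8$ and $E_6$ plumbings. These lattices are even, so $\xi=0$ is characteristic, and $d_{\max}$ equals $2$ and $3/2$ respectively. We will see that these values do not depend on $c$, and that the inequality $3/2<2$ is the whole obstruction.

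\subsection{The general case}
For $\Sigma(2,3,6c-1)$ the following splitting is well known, and the same change of basis works for $\Sigma(2,3,6c-2)$.

\begin{lem}\label{split}
For $c\geq1$, the manifolds $\Sigma(2,3,6c-1)$ and $\Sigma(2,3,6c-2)$ bound plumbings as in Theorem \ref{plumb}, with $\Lambda\cong E_8\oplus\Z^{c-1}$ and $\Lambda\cong E_6\oplus\Z^{c-1}$ respectively. Consequently their first homology groups have orders $1$ and $3$, and their values of $d_{\max}$ are $2$ and $3/2$.
\end{lem}

\begin{proof}
Each manifold bounds a star-shaped plumbing with central weight $-2$, whose legs are given by the continued fractions of its Seifert invariants \cite{NR}. Listing the negatives of the weights from the centre outwards, we have
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & \text{Seifert invariants} & \text{legs}\\ \hline
\Sigma(2,3,6c-1) & \frac21,\ \frac32,\ \frac{6c-1}{5c-1} & (2),\ (2,2),\ (2,2,2,2,\mathbf{t})\\
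\Sigma(2,3,6c-2) & \frac32,\ \frac32,\ \frac{3c-1}{2c-1} & (2,2),\ (2,2),\ (2,\mathbf{t})
\end{array}
\]
Here the tail $\mathbf t=(3,2,\dots,2)$ has $c-1$ entries, and is empty if $c=1$. Only the central vertex has weight greater than minus its valence.

Deleting the tail leaves the Dynkin diagram $E_r$, with $r=8$ or $r=6$. Let $v$ be the end of its third leg, where the tail is attached, and let $\theta\in E_r$ be the highest root. For $E_8$, the coefficients of $\theta$ are $6$ at the centre and $(3),(4,2),(5,4,3,2)$ on the legs. For $E_6$ they are $3$ at the centre and $(2,1),(2,1),(2)$ on the legs. In both cases $\theta\cdot\theta=2$, $\theta\cdot v=1$, and $\theta$ is orthogonal to the other vertices of $E_r$.

Let $e_1,\dots,e_{c-1}$ be the standard basis of $\Z^{c-1}$. The vertices of $E_r$, together with the $c-1$ vectors
\[ e_1-\theta,\quad e_2-e_1,\quad\dots,\quad e_{c-1}-e_{c-2}, \]
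form a basis of $E_r\oplus\Z^{c-1}$ whose Gram matrix is that of $\Lambda$. So $\Lambda\cong E_r\oplus\Z^{c-1}$, and the order of the first homology is $\det E_r$.

A characteristic covector pairs oddly with every $e_i$, so its square is at least $c-1$. Since $E_r$ is even, $e_1+\dots+e_{c-1}$ attains this bound. Theorem \ref{plumb} now gives $4d_{\max}=r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{odd}]
Suppose, after taking mirrors, that $T_{6c-2,3}\#-T_{6c-1,3}$ is concordant to an alternating knot $J$. Its double branched cover is
\[ Y=\Sigma(2,3,6c-2)\#-\Sigma(2,3,6c-1) . \]
By Lemma \ref{split}, the second summand is an integral homology sphere, $|H_1(Y;\Z)|=3$, and $d_{\max}(Y)=3/2-2<0$.

On the other hand, one of the two checkerboard surfaces of an alternating diagram of $J$ has negative-definite Goeritz form. Pushing it into the four-ball and taking the double branched cover gives a negative-definite filling of the double branched cover of $J$ \cite{GL}. The double cover of $S^3\times[0,1]$ branched along the concordance is a rational homology cobordism, and attaching it gives a negative-definite filling of $Y$. Theorem \ref{owst} then gives $d_{\max}(Y)\geq 1/6$, a contradiction.
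\end{proof}

\end{document}
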